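\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{On Non-Generic Alternating Subgroups of $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Litterick places many non-generic finite simple subgroups $S$ of an exceptional algebraic group inside a proper connected subgroup which is stable under all automorphisms normalising $S$. After further work of Craven, the non-generic alternating groups left open were $\Alt_6$ in $E_7$ and $E_8$, and $\Alt_7$ in $E_8$. We settle all three cases. The conclusion of Litterick's theorem holds for each of them, with exactly one exception: the normal subgroup $\Alt_6$ of the Borovik subgroup of $E_8$.

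Consequently none of these groups is Lie primitive, and none is the socle of a maximal subgroup of a corresponding finite almost simple group.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $G$ be an adjoint simple algebraic group of exceptional type, over an algebraically closed field $K$ of characteristic $p\ge0$. A finite subgroup of $G$ is \emph{Lie primitive} if no proper closed subgroup of positive dimension contains it. By a theorem of Borovik \cite{Bo}, such a subgroup is almost simple, or is one of some known local subgroups, or lies in a particular Lie primitive subgroup of $E_8$ with socle $\Alt_5\times\Alt_6$. This \emph{Borovik subgroup} exists for $p\ne2,3,5$.

A finite simple subgroup is \emph{non-generic} if it is not isomorphic to a group of Lie type in characteristic $p$. Liebeck and Seitz \cite{LS99} determined which isomorphism types occur. Litterick \cite[Theorem 1]{Li} then showed, for a long list of triples $(G,H,p)$, that each subgroup $S\cong H$ of $G$ has the following property:
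\begin{itemize}
\item[$(*)$] $S$ lies in a proper, closed, connected, $N_{\Aut(G)}(S)$-stable subgroup of $G$.
\end{itemize}
Here $\Aut(G)$ is generated by inner, graph and field morphisms.

For alternating groups, Craven \cite{Cr17} disposed of $\Alt_5$, of $\Alt_n$ with $n\ge8$, and of $\Alt_6$ and $\Alt_7$ in many characteristics. The remaining cases in $F_4$ and $E_6$ were completed in \cite{Pa,Cr23}, and $\Alt_7$ in $E_7$ in \cite{Cr22}. The non-generic cases which these papers leave open are
\[ \Alt_6<E_7\ (p\ne2,3),\qquad \Alt_6<E_8\ (p\ne2,3,5),\qquad \Alt_7<E_8\ (p\neq2). \]
For the conjugacy problem over $\C$ see Frey and Ryba \cite{FR}. Further work of Craven on $E_8(q)$ is listed in \cite{BK} as in preparation; we have not seen it.

\subsection*{Lie Primitivity}
Our main result decides $(*)$ in all the open cases above. Recall that $\Alt_6$ is of Lie type in characteristics $2$ and $3$.

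\begin{maintheorem}\label{thm:main}
Let $S$ be a subgroup of the adjoint simple algebraic group $G$.
\begin{itemize}
\item[(i)] If $G=E_7$, $p\ne2,3$ and $S\cong\Alt_6$, then $(*)$ holds.
\item[(ii)] If $G=E_8$, $p\ne2$ and $S\cong\Alt_7$, then $(*)$ holds.
\item[(iii)] If $G=E_8$, $p\ne2,3$ and $S\cong\Alt_6$, then $(*)$ fails if and only if $p\ne5$ and $S$ is conjugate to the normal subgroup $\Alt_6$ of the Borovik subgroup. In that case $C_G(S)\cong\Alt_5$.
\end{itemize}
\end{maintheorem}

The methods of \cite{Li,Cr17} rest on finding fixed vectors, and in these cases there need be none. We use two other arguments, both carried out by hand from standard tables. In the first, each $3$-cycle of $S$ determines a one-dimensional subgroup of $G$, and we show that the tangent lines span a subalgebra of dimension at most $15$. Invariant subalgebras have been used before to find overgroups, for instance in \cite{CST}, and in \cite{Cr22} following Ryba; here the subalgebra comes from relations inside the subgroups $\Alt_4$. In the second, we regard $\Alt_6$ as generated by $\Alt_5$ and $\Sym_4$. The remaining relation lies in the normaliser of a $3$-cycle, and it forces part of the centraliser of $\Alt_5$ to centralise $S$.

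\begin{maincorollary}\label{cor:prim}
For $G$, $S$, $p$ as in any part of Theorem \ref{thm:main}, no almost simple subgroup of $G$ with socle $S$ is Lie primitive.
\end{maincorollary}

\subsection*{Application: Finite Groups of Lie Type}

\begin{maintheorem}\label{thm:fin}
Let $G_1$ be an almost simple group with socle $E_7(q)$ or $E_8(q)$, where $q$ is a power of $p$. If $p\ge5$, then $G_1$ has no maximal subgroup with socle $\Alt_6$. If $p$ is odd and the socle is $E_8(q)$, then $G_1$ has no maximal subgroup with socle $\Alt_7$.
\end{maintheorem}

This removes $L_2(9)\cong\Alt_6$ from the three undecided socles $L_2(7)$, $L_2(8)$, $L_2(9)$ in Craven's description of the maximal subgroups of $E_7(q)$ \cite[Theorem 1.1]{Cr22}. Combining it with that theorem, with \cite[Theorem 1]{Cr17} and with the tables of \cite{Cr23} gives the following.

\begin{maincorollary}
Suppose that an almost simple group with socle $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$ has a maximal subgroup with socle $\Alt_n$, $n\ge5$. Then $n=6$, the type is $E_8$, and $q$ is a power of $2$ or $3$.
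\end{maincorollary}

Those last two cases are generic, and we do not decide them.

\subsection*{Layout}
Section \ref{sec:back} collects background. The subalgebra argument is in Section \ref{sec:stab}, and the centraliser argument in Section \ref{sec:cent}. Section \ref{sec:feas} finds the classes of $E_8$ which $\Alt_7$ can meet, and Section \ref{sec:proofs} assembles the proofs.

\subsection*{Notation}
From now on $G$ is adjoint of type $E_7$ or $E_8$, and $p\ne2$. Subgroups which are not $G$-completely reducible satisfy $(*)$ by \cite[Proposition 2.2 and Remark 2.4]{LMS}. The others are conjugate to subgroups defined over the algebraic closure of the prime field \cite{Mar}. So we take $K=\C$ or $K=\overline{\mathbb F}_p$.

We put $\N=N_{\Aut(G)}(S)$. The Lie algebra of $G$ is $L=L(G)$, its (Brauer) character is $\chi$, and $d(x)=\dim L^x$. We write $d_n$, $\chi_n$ for the values on an element of order $n$ of the group under discussion. A primitive cube root of unity is denoted $\omega$. In $\Alt_n$ we fix
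\[ a=(123),\quad x_3=(12)(45),\quad x_4=(12)(56),\quad x_5=(12)(67),\quad b=x_3x_4, \]
and $A$ is the alternating group on $\{1,2,3,4\}$. Thus $\langle A,x_3\rangle=\Alt_5$, $\langle A,x_4\rangle\cong\Sym_4$, and $b$ is a $3$-cycle on $\{4,5,6\}$. When $C_G(a)$ has a simple factor $A_2$, we write $\pi:N_G(\langle a\rangle)\to PGL_3.2$ for the action on that factor.

\section{Background}\label{sec:back}

\subsection{Semisimple elements and fixed spaces}\label{sec:ss}
The following data can be read off from Kac coordinates; see also \cite{CG}.

\begin{table}[ht]
\caption{Semisimple elements of order at most $4$ in $E_8$}\label{tab:e8}
\begin{tabular}{l|l}
Order & (Centraliser, $d$, $\chi$)\\ \hline
$2$ & $(D_8,120,-8)$, $(A_1E_7,136,24)$\\
$3$ & $(A_8,80,-4)$, $(A_2E_6,86,5)$, $(D_7T_1,92,14)$, $(E_7T_1,134,77)$\\
$4$, $\chi(x^2)=-8$ & $(A_3D_5,60,0)$, $(A_7T_1,64,8)$, $(D_7T_1,92,64)$\\
$4$, $\chi(x^2)=24$ & $(A_1A_7,66,-4)$, $(A_1D_6T_1,70,4)$,\\
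& $(A_1E_6T_1,82,28)$, $(E_7T_1,134,132)$
\end{tabular}
\end{table}

In $E_8$, elements of order $5$ have $d=48$ (a single class) or $d\ge52$. Rational elements of order $5$ have $(d,\chi)=(48,-2)$ or $(68,23)$. Rational elements of order $7$ have $\chi\ge3$.

In $E_7$, elements of order $3$, $4$, $5$ have $d\ge43$, $33$, $27$ respectively. Equality for order $3$ means centraliser $A_2A_5$ and $\chi=-2$. Equality for order $4$ means connected centraliser $A_1A_3A_3$ and $d(x^2)=69$, or $A_2A_4T_1$ and $d(x^2)=63$.

Let $M$ be a $27$-dimensional module for simply connected $E_6$. Involutions have traces $(3,-2)$ or $(-5,14)$ on $(M,L(E_6))$. Automorphisms of order $3$ of $L(E_6)$ have trace at least $-3$, with equality for fixed algebra $A_2^3$. Trace $3$ means type $A_1A_4T_1$, and then a lift to $E_6$ has eigenspaces of dimensions $10,10,7$ on $M$. Trace $6$ means type $D_4T_2$, with eigenspaces of dimensions $9,9,9$.

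If $\Gamma=\langle g_1,g_2,g_3\rangle$ and $g_1g_2g_3=1$, then Scott's inequality \cite{Sc} for a $\Gamma$-module $Z$ is
\begin{equation}\label{eq:scott}
\textstyle\sum_i\dim Z^{g_i}\le\dim Z+\dim Z^\Gamma+\dim(Z^*)^\Gamma .
\end{equation}
Equality holds when $p\nmid|\Gamma|$ and $\Gamma$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$, with generators of orders $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. For these groups, then,
\begin{equation}\label{eq:tri}
2\dim L^\Gamma=d(g_1)+d(g_2)+d(g_3)-\dim G.
\end{equation}
For $S\cong\Alt_6$ and $p\nmid 360$, averaging $\chi$ over $S$ gives
\begin{equation}\label{eq:a6}
6\dim L^S=d(a)+d(ab)+3d_4+3d_5-2\dim G.
\end{equation}

\subsection{A reduction}

\begin{lemma}\label{lem:red}
Suppose $S\cong\Alt_6$ or $\Alt_7$ and that $(*)$ fails. Then $S$ is $G$-irreducible, $L^S=0$, and $C_G(S)$ is a finite group with no non-trivial soluble normal subgroup.
\end{lemma}

\begin{proof}
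We first show that no non-trivial, proper, closed, connected subgroup is $\N$-stable. Otherwise let $Y$ be a maximal one. Then $S$ embeds in $N_G(Y)/Y$. The possibilities for $Y$ are listed in \cite[Theorem 1 and Table 10.3]{LS04}, with one addition in \cite{CST}. Unless $Y$ is a maximal torus, $N_G(Y)/Y$ is soluble or is one of $\Sym_5$, $L_3(2)$, $AGL_3(2)$, and so contains no $\Alt_6$. Thus $Y$ is a maximal torus. Non-trivial irreducible $\mathbb QS$-modules of dimension at most $8$ have dimension $5$ or $6$, so $T_0=C_Y(S)^\circ\ne1$. Then $C_G(T_0)$ witnesses $(*)$, a contradiction.

In particular $C_G(S)$ is finite. As $S$ is $G$-completely reducible, it is $G$-irreducible. The centraliser of a nonzero nilpotent element of $L$ lies in a proper parabolic subgroup \cite[Lemma 1.3]{Se}. So the subalgebra $L^S$, being closed under Jordan decomposition, consists of semisimple elements. It is therefore abelian and centralised by a maximal torus. The $\N$-stable group $C_G(L^S)^\circ$ must then be $G$, so $L^S=0$.

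Finally, let $E$ be an abelian characteristic subgroup of $C_G(S)$. It consists of semisimple elements, by the Borel--Tits theorem. The fixed group of a semisimple automorphism of a connected reductive group is reductive with soluble component group. By induction $C_G(E)/C_G(E)^\circ$ is soluble, so $S\le C_G(E)^\circ$. As $(*)$ fails, $E=1$.
\end{proof}

\subsection{Subgroups $\Alt_4$ and $\Alt_5$ of $E_8$}\label{sec:a4}
Let $G=E_8$, and suppose the involutions of $A\cong\Alt_4$ have centraliser $D_8$. Put $V=O_2(A)$. Then $\dim L^V=56$, and $C_G(V)^\circ=D^{(1)}D^{(2)}$ is a subsystem subgroup $D_4D_4$. Each factor is $\mathrm{Spin}_8$ with centre $V$, and the other component of $C_G(V)$ interchanges the factors. The non-trivial $V$-weight spaces of $L$ are three modules $8\otimes8$, and $a$ permutes them cyclically. So $a$ induces an outer automorphism of order $3$ on each $D^{(i)}$.

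There are two classes of such automorphisms in a given coset \cite[Proposition 1.1]{LLS}. One contains the graph automorphism $\tau$, with fixed group $G_2$. The other has fixed group $PGL_3$ if $p\ne3$, and contains $\tau x_\alpha(1)$, with $\alpha$ the highest root, if $p=3$. Accordingly we say that $A$ has \emph{type} $(G_2,G_2)$, $(G_2,A_2)$ or $(A_2,A_2)$. If $p\ne3$, the two classes have traces $7$ and $-2$ on $L(D_4)$, so $\chi(a)=14$, $5$, $-4$ for the three types.

\begin{lemma}\label{lem:g2a2}
Let $p\ne3$ and let $A$ have type $(G_2,A_2)$. Then $C_G(A)=G_2\times PGL_3$ and $C_G(a)=A_2E_6$. The map $\pi$ is trivial on $G_2$ and is an isomorphism on $PGL_3$. The projection of $C_G(A)$ to $E_6$ is the maximal connected subgroup $A_2G_2$. Up to duality it acts on $M$ as $(U\otimes H)\oplus S^2U^*$, where $U$ and $H$ are the natural modules of dimensions $3$ and $7$.
\end{lemma}

\begin{proof}
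No element of $C_G(A)$ interchanges the $D^{(i)}$, and $a$ is fixed-point free on $V$. This gives $C_G(A)$. The factor $G_2$ lies in $E_6$. Since $PGL_3$ does not embed in $SL_3$, it projects non-trivially to $E_6$. By \cite{LS04}, a subgroup $A_2G_2$ of $E_6$ is maximal connected and acts on $M$ as stated. Its factor $A_2$ is $SL_3$, so $PGL_3\not\le E_6$.
\end{proof}

For $p=0$ or $p\ge7$, the group $E_8$ has a maximal closed subgroup $X\times\Sym_5$ with $X\cong PGL_2$ \cite[Theorem 1]{LS04}. We reserve the letter $X$ for this subgroup. The next lemma is covered by Frey's classification \cite{Fr98} when $p=0$; we give a short proof.

\begin{lemma}\label{lem:a5}
Let $G=E_8$, with $p=0$ or $p\ge7$. A subgroup $\Alt_5$ with $(d_2,d_3,d_5)=(120,86,48)$ is conjugate to the derived group of this $\Sym_5$, whose centraliser is $X$.
\end{lemma}

\begin{proof}
By maximality, the derived group of $\Sym_5$ has centraliser $X$. So $d_2+d_3+d_5=254$ for this subgroup, by \eqref{eq:tri}. Its elements of order $5$ are rational, which forces the stated values. These values determine three conjugacy classes $\mathcal C_2,\mathcal C_3,\mathcal C_5$.

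In the compact form of $E_8$, the fibres of the product map on $\mathcal C_2\times\mathcal C_3\times\mathcal C_5$ are connected. Indeed this map is a group-valued moment map on a compact connected manifold, for a simply connected group \cite[Theorem 7.2]{AMM}, \cite[Theorem 4.4]{Me}. The fibre over $1$ consists of homomorphisms from $\Alt_5$, so it is a finite union of closed orbits. Hence it is a single orbit. The case $p\ge7$ follows from Larsen's correspondence \cite[Theorem A.12]{GR} between classes of homomorphisms from a finite $p'$-group in characteristics $0$ and $p$.
\end{proof}

\subsection{Lifting to characteristic zero}
The next proof combines Mazur's dimension estimate \cite{Maz} with the use of the Bruhat--Tits building as in Serre \cite{Ser}.

\begin{lemma}\label{lem:lift}
Let $p\ge5$, and let $S\cong\Alt_6$ be $G$-irreducible with $L^S=0$. Then $C=C_G(S)$ is a finite $p'$-group. There is a subgroup $\tilde S\cong S$ of $G(\C)$ with no nonzero fixed vector on the Lie algebra, whose character lifts $\chi$, and whose centraliser $\tilde C$ satisfies $\tilde C/O_p(\tilde C)\cong C$. If two such lifts are conjugate, then so are the original subgroups.
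\end{lemma}

\begin{proof}
The first statement follows from $L^S=0$ and the Borel--Tits theorem. Put $\Gamma=S\times C$ and $h^i=\dim H^i(\Gamma,L)=\dim H^i(S,L^C)$. If $p\ge7$ then $h^1=h^2=0$. If $p=5$, the cohomology of $S$ has period $4$, since its Sylow $5$-normaliser is dihedral of order $10$. So $H^2(S,L^C)\cong\hat H^{-2}(S,L^C)$. This is dual to $H^1(S,L^C)$, as $L^C$ is self-dual. Thus $h^1=h^2$ in all cases.

Let $W(K)$ be the ring of Witt vectors, and let $R$ be the completed local ring of the $W(K)$-scheme $\Hom(\Gamma,G)$ at the inclusion. Then $R$ is a quotient of a power series ring over $W(K)$ in $\dim Z^1(\Gamma,L)=\dim G+h^1$ variables, by an ideal with at most $h^2$ generators \cite{Maz,Ti}. So $\dim R\ge\dim G+1$. On the other hand, the $G$-irreducible homomorphisms form an open set with finitely many orbits \cite{Mar}, so $\dim R/pR\le\dim G$. Hence $p$ is not nilpotent in $R$. The inclusion therefore lifts to $\Gamma\to G(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension $F$ of $W(K)[1/p]$.

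Let $\tilde S$ be the image of $S$, and identify $\bar F$ with $\C$. A nonzero fixed vector for $\tilde S$ would give one for $S$, so $\tilde C$ is finite. Enlarge $F$ so that $\tilde C\le G(F)$. The group $G(\mathcal O)$ is the stabiliser of a vertex of the building of $G(F)$, and the link of this vertex is the spherical building of $G(K)$. Since $S$ is $G$-irreducible and fixed sets are convex, the vertex is the only fixed point of $\tilde S$. Hence $\tilde C\le G(\mathcal O)$. Reduction maps $\tilde C$ onto $C$, with kernel a $p$-group. In the same way, an element conjugating one lift to another fixes the vertex, and so can be reduced.
\end{proof}

\section{Normaliser Stability}\label{sec:stab}

In this section $G=E_8$. For an element $t$ of order $3$, put
\[ T_t=C_G(C_G(t)^\circ)^\circ . \]

\begin{lemma}\label{lem:pgl2}
Let $A$ have type $(G_2,G_2)$. Then $X_A=C_G(C_G(A)^\circ)$ is a subgroup $PGL_2$ containing $A$, whose weights on $L$ are $0,\pm2,\pm4$. Moreover $T_a$ is the maximal torus \textup{(}if $p\ne3$\textup{)} or root subgroup \textup{(}if $p=3$\textup{)} of $X_A$ which contains $a$.
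\end{lemma}

\begin{proof}
We have $C_G(A)^\circ=G_2G_2$, with one factor in each $D^{(i)}$. The first factor has centraliser $F_4$. The second has centraliser $A_1$ in this $F_4$, since $G_2F_4<E_8$ and $A_1G_2<F_4$ are maximal. From the restrictions of $L$ in \cite[Table 10.1]{LS04}, this $A_1$ has weights $0$, $\pm2$, $\pm4$ with multiplicities $92$, $64$, $14$.

Let $T$ be the stated subgroup of $X_A$. The graph automorphism has a $14$-dimensional fixed space on $L(D_4)$, so $d(a)=14+14+64=92$. We claim that $\dim C_G(T)\ge92$. This is clear if $p\ne3$. If $p=3$, let $Q\ge T$ be the unipotent group generated by the root groups of weights $2$ and $4$. Its commutator map is a bilinear map from a $64$-dimensional quotient to a $14$-dimensional central subgroup. The image of $T$ in the quotient is a line, so $\dim C_Q(T)\ge78-14=64$. As $G_2G_2$ also centralises $T$, the claim follows.

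Hence $C_G(a)^\circ=C_G(T)^\circ$, and so $T\le T_a$. Conversely $T_a$ centralises $G_2G_2$ and $T$, so $T_a\le C_{X_A}(T)=T$.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $z_{ijk}$, for distinct $i,j,k\in\{1,\dots,n\}$, be elements of a Lie algebra over $K$ which are alternating in their indices. Let $W$ be their span. Suppose that for distinct $i,j,k,l$ we have
\begin{equation}\label{eq:tet}
z_{ijk}-z_{ijl}+z_{ikl}-z_{jkl}=0\qquad\text{and}\qquad[z_{ijk},z_{ijl}]\in W.
\end{equation}
Then $W$ is a subalgebra, of dimension at most $\binom{n-1}2$.
\end{lemma}

\begin{proof}
The $z_{1jk}$ span $W$, which gives the bound. It also shows that we need only consider brackets of triples with a common index. For five distinct indices put $f(i,j,k,l,m)=[z_{ijk},z_{ilm}]+W$. This changes sign under $(jk)$, under $(lm)$, and under $(jl)(km)$.

By \eqref{eq:tet}, $z_{ilm}-z_{jlm}=z_{ijm}-z_{ijl}$, and the bracket of $z_{ijk}$ with the right side lies in $W$. So $f$ changes sign under $(ij)$. Conjugating by $(jl)(km)$, it also changes sign under $(il)$. Hence $f$ is alternating in all five indices. But $(jl)(km)$ is even, so $2f=0$. As $p\neq2$, we get $f=0$.
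\end{proof}

\begin{proposition}\label{prop:stab}
Let $S\cong\Alt_6$ or $\Alt_7$ be a subgroup of $E_8$ in which $A$ has type $(G_2,G_2)$. Suppose that $\N$ preserves the set of $3$-cycles of $S$. Then $(*)$ holds.
\end{proposition}

\begin{proof}
Let $Y$ be generated by the groups $T_t$, as $t$ runs over the $3$-cycles. Then $Y$ is closed, connected and $\N$-stable, and it contains $S$. We must show that $Y\ne G$.

Choose $0\ne z_a\in L(T_a)$. This vector is fixed by $C_S(a)$. For $p\ne3$ this is because $C_G(a)$ is connected, and for $p=3$ it is because $C_S(a)$ is generated by $3$-elements. So we can define $z_t$ for all $3$-cycles $t$, equivariantly under $S$. The element $x_4$ inverts $a$, so it acts as $-1$ on $L(T_a)$. Hence $z_{ijk}=z_{(ijk)}$ is alternating in its indices.

The vectors $z_{123}$, $z_{142}$, $z_{134}$, $z_{243}$ form an $A$-orbit in $L(X_A)$, which is an irreducible $A$-module of dimension $3$. So they span the subalgebra $L(X_A)$, and their sum is zero. This gives \eqref{eq:tet}. By Lemma \ref{lem:alt}, the span $W$ of the $z_t$ is an $S$-invariant subalgebra of dimension at most $15$.

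If $p\ne3$, then $\mathrm{ad}\,z_a$ has distinct eigenvalues on the five weight spaces of $T_a$. So $T_a$ stabilises $W$.

If $p=3$, write $T_a=\{x(s)\}$ with $a=x(1)$. As the weights are at most $4$, the element $x(s)$ acts on $L$ as $\sum_{i=0}^4s^ie^{(i)}$. Here $e=e^{(1)}$ is a multiple of $\mathrm{ad}\,z_a$, and $e^{(2)}=e^2/2$ and $e^{(4)}=e\,e^{(3)}$. Now $e$ and $a$ preserve $W$, hence so does $e^{(3)}+e^{(4)}=(1+e)e^{(3)}$. Since $1+e$ is invertible, $e^{(3)}$ and $e^{(4)}$ preserve $W$. Again $T_a$ stabilises $W$.

Thus $Y$ stabilises $W$. As $L$ is an irreducible $G$-module, $Y\ne G$.
\end{proof}

\section{Centralisers of $\Alt_6$ in Characteristic Zero}\label{sec:cent}

Here $K=\C$, $S\cong\Alt_6$ and $L^S=0$. We work in a compact form of $G$ containing $S$. This does not change the finite group $C_G(S)$.

Suppose that $C_G(a)$ is $A_2A_5$ or $A_2E_6$, and let $U=\C^3$ be the natural module for the factor $A_2$. The involutions $x_3$ and $x_4$ invert $a$, so they induce outer automorphisms of both factors. Choose a real form of $U$ so that $\pi(x_3)$ is complex conjugation $\gamma$, with fixed group $SO_3<PU_3$. Then
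\[ \pi(x_4)=\gamma m,\qquad\text{where } m=\pi(b). \]
As $(\gamma m)^2=1$, the element $m$ is represented by a symmetric unitary matrix. So it has a real orthonormal eigenbasis $u_0,u_1,u_2$. Call $m$ \emph{regular} if its eigenvalues are distinct, and then scale so that $mu_k=\omega^ku_k$. The centraliser in $SO_3$ of a regular $m\in PU_3$ is the group $\Alt_4$ of signed cyclic permutations of the $u_k$.

\subsection{Type $E_7$}

\begin{proposition}\label{prop:e7}
If $G=E_7$, then $C_G(S)$ has a soluble normal subgroup of order divisible by $2$ or $3$.
\end{proposition}

\begin{proof}
By \eqref{eq:a6} and Section \ref{sec:ss}, we have $d(a)=d(ab)=43$, $d_4=33$, $d_5=27$, and $d_2=69$ or $63$. Let $m'$ be the component of $b$ in the factor $SU_6$ of $C_G(a)$. Each of $b$, $ab$, $a^2b$ has trace $-2$ on $L$, so $b$ has trace $-2$ on $L^a$. That is, $|\tr m|^2+|\tr m'|^2-2=-2$. Therefore
\begin{equation}\label{eq:tr0}
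\tr m=\tr m'=0,
\end{equation}
and in particular $m$ is regular.

\medskip\noindent\textbf{Case: $d_2=69$.}
By \eqref{eq:tri}, the centralisers of $A$, $\langle A,x_4\rangle$ and $\Alt_5$ have dimensions $11$, $6$ and $3$. The involutions of $S$ lift to involutions of simply connected $E_7$, so $S$ lifts to a subgroup of $E_7<E_8$. An involution of the lift is the square of an element of order $4$. It is therefore conjugate to $\exp(\pi i\lambda)$, where $\lambda$ is the fundamental coweight of $E_7$ at the branch node. As $(\lambda,\lambda)=12$ is divisible by $4$, its centraliser in $E_8$ is $D_8$. The element $a$ is central in a subsystem subgroup $A_2$, so $A$ has type $(G_2,A_2)$ in $E_8$.

The subgroup $A_1=C_{E_8}(E_7)$ lies in $C_{E_8}(A)\cap\ker\pi=G_2$, by Lemma \ref{lem:g2a2}. Taking its centraliser gives $C_G(A)^\circ=Z\times PU_3$, where $\dim Z=3$, $\pi(Z)=1$, and $\pi$ is an isomorphism on $PU_3$. Since $x_4$ fixes a $6$-dimensional subgroup of this group, it centralises $Z$.

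Let $Y=C_G(\Alt_5)^\circ\le Z\times PU_3$. Then $Y\cap Z$ centralises $S$, so it is finite and central in $Y$. Hence $\pi(Y)=SO_3$. An element $y\in Y$ commutes with $x_4$ precisely when $\pi(y)$ commutes with $m$. So $Y\cap C_G(S)$ is a central extension of $\Alt_4$, and it is normal in $C_G(S)$.

\medskip\noindent\textbf{Case: $d_2=63$.}
Now $\Alt_5$ has finite centraliser, by \eqref{eq:tri}. Such a subgroup of $E_7$ is unique up to conjugacy, by Frey \cite{Fr01} and Lusztig \cite[1.10]{Lu}. We construct it as follows. The subgroup $A_1F_4$ acts on $L$ as $(3,1)+(1,52)+(3,26)$. The subgroup $PGL_2<F_4$ attached to the nilpotent orbit $F_4(a_3)$ has centraliser $\Sym_4$. It acts on $52$ and $26$ with summands of dimensions $7^2,5^4,3^6$ and $5^3,3^3,1^2$ \cite{La}. Embed $\Alt_5$ in $A_1\times PGL_2$ by its two inequivalent $3$-dimensional representations. It then has no nonzero fixed vector on $L$. We conclude that $C_G(\Alt_5)$ contains a subgroup $F\cong\Sym_4$.

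The four-group $V=O_2(A)$ is the one in the maximal subgroup $(2^2\times D_4).\Sym_3$ of \cite{LS04}. Thus $C_G(V)=V\times D_4$, and $L$ is the sum of $L(D_4)$ and the three triality conjugates of $S^2(8)-1$. By \eqref{eq:tri}, $D=C_G(A)$ has dimension $8$. So $D\cong PU_3$, and it acts on $L^a$ as $8+(8+27)$. It follows that $\pi$ identifies $D$ with $PU(U)$. It also follows that $D$ is irreducible on the $6$-dimensional modules for the factor $A_5$, so one of these is $S^2U$.

Since $x_4$ normalises $D$, and $D$ has trivial centraliser in $PU(S^2U)$, the element $x_4$ acts on $PU(S^2U)$ as $\gamma\,S^2m$. Write the action of $x_3$ as $R\gamma$, so that $m'=R\,S^2m$ up to a scalar.

The group $F\le D$ commutes with $x_3$, so it lies in $SO_3$. Choose a real orthonormal basis in which $F$ consists of the signed permutation matrices of determinant $1$, and regard $S^2U$ as the space of symmetric matrices. It is the sum of three irreducible $F$-modules: the scalar matrices, the diagonal matrices of trace zero, and the matrices with zero diagonal. Now $R$ commutes with $F$ up to a linear character of $F$. This character is trivial, because $S^2U$ contains the trivial module but not the sign module. So $R$ acts on the three summands by scalars $r_1,r_2,r_3$. If $r_2=r_3$, then $SO_3<D$ would centralise $\langle A,x_3\rangle=\Alt_5$. Hence $r_2\ne r_3$.

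The three diagonal blocks of $S^2m$ have traces $\frac13\tr(m^2)=0$, then $\sum m_{ii}^2$, and then $-\sum m_{ii}^2$, since $\tr S^2m=0$. So \eqref{eq:tr0} gives
\[ \textstyle\sum m_{ii}=\sum m_{ii}^2=0 . \]
Thus the diagonal of $m$ is a multiple of $(1,\omega,\omega^2)$ or $(1,\omega^2,\omega)$. For a suitable cyclic permutation matrix $P$, the matrix $n=\omega PmP^{-1}$ therefore has the same diagonal as $m$.

Both $m$ and $n$ are symmetric solutions of $x^2=\bar x$ and $\det x=1$. Given the diagonal, the first equation determines $x_{12}^2$, $x_{13}^2$ and $x_{23}^2$. The second then determines $x_{12}x_{13}x_{23}$. Hence $n=\delta m\delta$ for some diagonal $\delta\in F$.

So $\delta P\in F$ is an element of order $3$ which commutes with $\gamma$ and $m$ in $PU_3.2$. It centralises $\langle\Alt_5,x_4\rangle=S$. Finally $C_G(S)$ lies in the centraliser of the regular element $m$ in $D$, which is soluble.
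\end{proof}

\subsection{Type $E_8$}

\begin{proposition}\label{prop:e8}
If $G=E_8$, then $d_2=120$ and one of the following holds:
\begin{itemize}
\item[(a)] $\{d(a),d(ab)\}=\{80,92\}$;
\item[(b)] $d(a)=d(ab)=86$ and $C_G(S)\cong\Alt_4$;
\item[(c)] $d(a)=d(ab)=86$ and $C_G(S)\cong\Alt_5$.
\end{itemize}
There is at most one conjugacy class of subgroups as in \textup{(c)}.
\end{proposition}

\begin{proof}
Suppose $d(a)=d(ab)=80$. Then $\dim L^{\langle a,b\rangle}=(248-32)/9=24$. But $b\in C_G(a)=SL_9/3$ has at most three eigenvalues on the natural module, so its centraliser there has dimension at least $26$. Hence $d(a)+d(ab)\ge166$. Now \eqref{eq:a6} gives $d_4+d_5\le110$. So $d_4=60$, $d_5=48$, $d_2=120$ and $d(a)+d(ab)=172$. We may assume that (a) fails, so that $d(a)=d(ab)=86$.

By Lemma \ref{lem:a5}, we may take $\Alt_5<\Sym_5=C_G(X)$, where $X=C_G(\Alt_5)\cong SO_3$. Let $s=(12)$ and $r=(45)$ in this $\Sym_5$, so that $x_3=rs$. By Lemma \ref{lem:g2a2}, $X\le C_G(A)=G_2\times PU_3$. As $A$ has trivial centraliser in $\Sym_5$, the group $X$ has trivial centraliser in each factor. So it projects to a principal subgroup of each. It follows that $s$ centralises $G_2$, and that $r$ lies in the factor $E_6$ of $C_G(a)$.

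Since $s$ and $x_4$ act alike on $A$, we have
\[ x_4=sy,\qquad y=(g,m)\in G_2\times PU_3,\qquad g^2=1,\qquad b=ry,\qquad C_G(S)=C_X(y). \]

Consider the orthogonal decomposition $M=(U\otimes H)\oplus S^2U^*$. As $X$-modules, $U\otimes H=5+7+9$ and $S^2U^*=1+5$. Let $M_-$ be the $(-1)$-eigenspace of $r$. It is an $X$-submodule of dimension $12$ or $16$.

Suppose that $r$ stabilises both summands. Then it normalises the maximal connected subgroup $A_2G_2$. It centralises $X$, and it cannot induce an outer automorphism of $A_2$ since $U\otimes H$ is not self-dual. So it centralises $A_2G_2$, and has trace $\pm21\pm6$ on $M$. This is impossible. Therefore
\[ M_-=M_5\oplus M_7, \]
where $M_5$ is a $5$-dimensional submodule projecting non-trivially to both summands, and
\[ M_7=\Bigl\{\sum_k u_k\otimes J_kh: h\in H\Bigr\}. \]
Here $J_k$ is the Hermitian generator of rotations about $u_k$, normalised by $\sum J_k^2=12$.

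Let $b_1$ be the component of $b$ in $E_6$. The elements $b$, $ab$, $a^2b$ all have trace $5$ on $L=L(A_2)\oplus L(E_6)\oplus(3\otimes27)\oplus(3\otimes27)^*$. Hence
\[ (|\tr m|^2-1)+\tr_{L(E_6)}b_1=5,\qquad\tr m\cdot\tr_Mb_1=0. \]
If $m$ had exactly two distinct eigenvalues, then $|\tr m|^2=3$ and $b_1$ would have type $A_1A_4T_1$. Then $\tr_Mb_1\ne0$ by Section \ref{sec:ss}, a contradiction. So either $m$ is regular and $b_1$ has type $D_4T_2$, or $m=1$.

\medskip\noindent\textbf{Case: $m$ is regular.}
Let $y$ act on $M$ through the lift $mu_k=\omega^ku_k$. Then $y^3=g$, $y^4=m$ and $(ry)^3=1$. Fix $k$. The fixed spaces on $M$ of $r$, $\omega^{-k}y$ and $\omega^{-k}ry$ have dimensions $15$, at least $3+2$, and $9$. These add up to more than $27$. By \eqref{eq:scott} and unitarity, there is $w\ne0$ with
\[ rw=w,\qquad gw=w,\qquad mw=\omega^kw. \]
The last equation gives $w=u_k\otimes h+w'$, with $h\in H$ and $w'\in S^2U^*$. Since $w\perp M_7$, we have $J_kh=0$. If $h=0$, then $w\perp M_5$ forces $w'$ to be a multiple of the invariant quadratic form, which is not an eigenvector of $m$. So $h\neq0$, and $g$ fixes the line $\ker J_k$ pointwise.

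Regard $H$ as the space of harmonic cubics. Then $\ker J_k$ is spanned by $5\xi_k^3-3\xi_k(\xi_0^2+\xi_1^2+\xi_2^2)$, and these three cubics are linearly independent. An involution of $G_2$ has a $3$-dimensional fixed space on $H$. So either $g=1$, or the three cubics span the fixed space of $g$. In both cases $g$ commutes with $C_X(m)\cong\Alt_4$, and (b) holds.

\medskip\noindent\textbf{Case: $m=1$.}
Now $r$ and $g$ are involutions generating a subgroup $\Sym_3$ of $E_6$. Let $\Pi$ be the orthogonal projection of $H$ onto the $4$-dimensional $(-1)$-eigenspace of $g$. On $M$, the corresponding projection is $\hat\Pi=(1\otimes\Pi)\oplus0$. Decompose $M$ into irreducible $\Sym_3$-modules. This shows that the compression of $\hat\Pi$ to $M_-$ has eigenvalues in $\{1,\frac14\}$. Its $1$-eigenspace lies in $M_-\cap(U\otimes H)=M_7$, so it is the scalar $\frac14$ on $M_5$. Hence the compression of $1\otimes\Pi$ to the $5$-dimensional submodule $N$ of $U\otimes H$ is a scalar.

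Write $\End(H)=\bigoplus_{l=0}^6\mathcal E_l$, with $\mathcal E_l$ irreducible of dimension $2l+1$. As $\Pi$ is real and symmetric, $\Pi=\frac47+\Pi_2+\Pi_4+\Pi_6$ with $\Pi_l\in\mathcal E_l$. The map sending $P\in\End(H)$ to the compression of $1\otimes P$ to $N$ is $X$-equivariant. We check that it is nonzero on $\mathcal E_2$ and $\mathcal E_4$.

In a weight basis $h_{-3},\dots,h_3$ of $H$, these two modules contain the diagonal operators
\[ (5,0,-3,-4,-3,0,5)\qquad\text{and}\qquad(3,-7,1,6,1,-7,3). \]
By the Clebsch--Gordan formula, a unit highest weight vector of $N$ has components in $U\otimes h_1$, $U\otimes h_2$, $U\otimes h_3$ of squared lengths $\frac1{21}$, $\frac5{21}$, $\frac{15}{21}$. The corresponding matrix entries of the two compressions are $\frac{72}{21}$ and $\frac{11}{21}$, which are nonzero. Therefore $\Pi_2=\Pi_4=0$.

For $P\in\mathcal E_l$ we have $\sum[J_k,[J_k,P]]=l(l+1)P$, and so $\sum J_kPJ_k=(12-\frac12l(l+1))P$. Applying this to $1-\Pi=\frac37-\Pi_6$ gives
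\[ \textstyle\sum_k J_k(1-\Pi)J_k=9\,\Pi. \]
So for $h$ in $H_0=\ker\Pi$ we get $\sum\|(1-\Pi)J_kh\|^2=0$. In other words, the real $3$-space $H_0$ is isotropic for the three skew forms on $H$ defined by the $J_k$.

The real isotropic $3$-spaces form a single orbit $SO_3/\Alt_5$. This is proved by Hitchin \cite[\S5]{Hi}, using Mukai's description \cite{Mu} of the Mukai--Umemura threefold. Thus $C_G(S)=C_X(g)\cong\Alt_5$. Also $g$, and hence $S$, is determined up to conjugation by $X$.
\end{proof}

\section{Feasible Characters of $\Alt_7$}\label{sec:feas}

The characters which survive below are those found by Craven \cite[Theorem 4]{Cr17}. His statement concerns the finite groups, so we derive what we need directly. Write $\chi_a=\chi(a)$ and $\chi_{ab}=\chi(ab)$, and let $\chi_6$ be the value on elements of order $6$.

\begin{proposition}\label{prop:feas}
Let $G=E_8$, and let $S\cong\Alt_7$ with $L^S=0$. Then $\chi_2=-8$. Either $A$ has type $(G_2,G_2)$, or $p=7$ and $(\chi_a,\chi_{ab},\chi_4,\chi_5,\chi_6)=(5,5,0,-2,1)$.
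\end{proposition}

\begin{proof}
Let $A'$ be the alternating group on $\{4,5,6,7\}$. It is conjugate to $A$, contains $b$, and commutes with $a$. Put $V'=O_2(A')$. If $p\ne3$, let $f=(\chi_a+3\chi_6)/4$ be the trace of $a$ on $L^{V'}$. Elements of orders $5$ and $7$ in $S$ are rational in $G$, so $\chi_5\in\{-2,23\}$ and $\chi_7\ge3$ whenever these are defined.

\medskip\noindent\textbf{Step 1: a condition for each $p$.}
We use the decomposition matrices of $\Alt_7$ \cite{JLPW}, and write $m_i$ for the multiplicity in $L$ of the simple module $i$. As $L$ is self-dual, it has no trivial submodule and no trivial quotient.

For $p=5$ and $7$, the Brauer tree of the principal block is a line with edges $1,13,8,6$ and $1,5,10$ respectively. Its projective indecomposables have Loewy length $3$, and its other indecomposables have Loewy length at most $2$. So each trivial composition factor of $L$ lies in a summand $P(13)$, respectively $P(5)$. This gives $m_{13}\ge2m_1$, respectively $m_5\ge2m_1$.

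For $p=3$, the principal block has simple modules $1,10,10^*,13$. Let $L_0$ be the summand of $L$ in this block. The natural permutation module is $1\oplus6$, so $\Alt_6$ fixes no nonzero vector of $L_0$. Apply \eqref{eq:scott} to generators of $\Alt_6$ of orders $2,4,5$. The quantity $\dim Z-\sum\dim Z^{g_i}$ is $-2$ for $Z=1$, and is $2$ for $Z=10,10^*,13$. Hence $m_{13}+m_{10}+m_{10^*}\ge m_1$.

In terms of projective characters, these inequalities say that $\langle\chi,\theta_p\rangle\ge0$, with $\theta_p$ as below. Here $14$ is the constituent of the permutation character of degree $15$.
\[
\begin{array}{l|rrrrrrrr}
\text{cycle type}&1&2^2&3&3^2&4\cdot2&5&3\cdot2^2&7\\
\text{number}&1&105&70&280&630&504&210&720\\ \hline
\theta_3=35+10+10^*-1&54&-6&0&0&0&-1&0&-2\\
\theta_5=21-14-2\cdot1&5&-3&-4&-4&-3&0&0&-2\\
\theta_7=15-6-2\cdot1&7&-5&-2&-2&-3&-3&-2&0
\end{array}
\]
If $p\nmid|S|$ we have $\langle\chi,1\rangle=0$ instead. Explicitly:
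\begin{align}
248+105\chi_2+280f+280\chi_{ab}+630\chi_4+504\chi_5+720\chi_7&=0&&(p\nmid|S|),\label{eq:p0}\\
744-35\chi_2-28\chi_5-80\chi_7&\ge0&&(p=3),\label{eq:p3}\\
248-63\chi_2-56\chi_a-224\chi_{ab}-378\chi_4-288\chi_7&\ge0&&(p=5),\label{eq:p5}\\
248-75\chi_2-80f-80\chi_{ab}-270\chi_4-216\chi_5&\ge0&&(p=7).\label{eq:p7}
\end{align}

\medskip\noindent\textbf{Step 2: $\chi_2=-8$.}
Suppose $\chi_2=24$. This contradicts \eqref{eq:p3}, so $p\ne3$. Every four-group in $S$ then has connected centraliser $E_6T_2$, and is the $2$-torsion of $T_2$. So $a$ centralises the $T_2$ belonging to $V'$, and $f\ge2-3=-1$.

Substitute the least values $f=-1$, $\chi_a=\chi_{ab}=\chi_4=-4$, $\chi_5=-2$, $\chi_7=3$. The left sides of \eqref{eq:p0}, \eqref{eq:p5}, \eqref{eq:p7} become $0$, $504$, $360$. By Table \ref{tab:e8}, any other value of $\chi_{ab}$ or $\chi_4$ is larger by at least $8$, which violates the relevant condition. So $\chi_{ab}=\chi_4=-4$.

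Take $\Sym_4<S$ whose elements of order $3$ have cycle type $3^2$. By \eqref{eq:tri}, $\dim L^{\Alt_4}=24$ and $\dim L^{\Sym_4}=17$. These elements of order $3$ act without fixed points on $L(T_2)$, so $L^{\Alt_4}$ is a subalgebra $A_2^3$ of $L(E_6)$. An automorphism of $A_2^3$ of order at most $2$ fixes $8$, $4$ or $3$ dimensions in each factor it normalises, and $8$ in a pair it interchanges. The total cannot be $17$.

\medskip\noindent\textbf{Step 3: the type of $A'$.}
Write $C_G(V')^\circ=D^{(1)}D^{(2)}$. Then $a=a_1a_2$, where $a_i\in D^{(i)}$ commutes with $b$ and $a_i^3=1$.

Suppose first that $p=3$. On each $8$-dimensional module, $a_i$ has Jordan blocks of size at most $3$, and an even number of size $2$. So the transposed partition dominates $(4,2,2)$. Hence $a$ fixes at least $16+4+4$ dimensions in each $8\otimes8$, and at least $10$ in each $L(D^{(i)})$. Thus $d(a)\ge92$.

On the other hand $d(b)=64+\sum_i\dim L(D^{(i)})^b$. The graph automorphism $\tau$ fixes $14$ dimensions of $L(D_4)$. Under the subsystem subgroup $A_1A_1^3$ we have $L(D_4)=3\oplus9\oplus(2\otimes8)$, and $\tau x_\alpha(1)$ has $1$, $3$ and $6$ Jordan blocks on these summands. So it fixes $10$ dimensions. As $d(b)=d(a)\geq 92$, the type is $(G_2,G_2)$.

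Now let $p\ne3$. The element $a_i$ has the same trace $s_i\in\{8,2,-1\}$ on all three $8$-dimensional modules. Its trace on $L(D^{(i)})$ is $28$, $1$, $1$ respectively. So $f\in\{2,29\}$ and $\chi_a=f+3s_1s_2$. Also $\chi_a=\chi(b)\in\{14,5,-4\}$, and $\chi_{ab}$ is the trace of $ab$ on $L^{V'}$.

The module $L(D^{(i)})$ restricts to $G_2$ as $14+7+7$, and to $PGL_3$ as $8+10+10^*$, with $b$ acting on the summands as $1,\omega,\omega^2$. If $s_i=-1$, then $a_i$ has traces $(5,-2,-2)$, respectively $(-1,1,1)$, on these summands. So whenever $s_i\ne2$, the elements $a_i^{\pm1}b$ have the same trace as $b$ on $L(D^{(i)})$. If $s_i=2$ and the fixed group is $PGL_3$, then $a_i=\mathrm{diag}(1,1,\omega^{\pm1})$ has non-real trace on $10$. In that case $a_ib$ and $a_i^{-1}b$ have different traces.

If $\chi_a=-4$, the type is $(A_2,A_2)$ and $\{s_1,s_2\}=\{2,-1\}$. Then $\chi(ab)\ne\chi(a^{-1}b)$, although these elements are conjugate in $S$. If $\chi_a=14$, the type is $(G_2,G_2)$.

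If $\chi_a=5$, then neither $s_i$ is $2$, so $\chi_{ab}=5$. As $f\ge2$ and $\chi_4\ge0$, this contradicts \eqref{eq:p0} and \eqref{eq:p5}. So $p=7$, and \eqref{eq:p7} reads $448-80f-270\chi_4-216\chi_5\ge0$. This forces $f=2$, $\chi_4=0$ and $\chi_5=-2$. Finally $\chi_6=(4f-\chi_a)/3=1$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}: Standard Cases}
Suppose that $(*)$ fails, so that Lemma \ref{lem:red} applies. If $S\cong\Alt_6$, let $\tilde S$ be given by Lemma \ref{lem:lift} when $p>0$, and put $\tilde S=S$ when $p=0$.

In (i), Proposition \ref{prop:e7} for $\tilde S$ gives a non-trivial soluble normal subgroup of $C_G(S)$, since $p\ne2,3$. This is a contradiction.

In (iii), apply Proposition \ref{prop:e8} to $\tilde S$. In case (a), we can label $S$ so that the $3$-cycles have $d=92$. Then $A$ has type $(G_2,G_2)$, and $\N$ cannot fuse the two classes of elements of order $3$. So $(*)$ holds by Proposition \ref{prop:stab}, a contradiction. Case (b) contradicts Lemma \ref{lem:red}. In case (c) we get $C_G(S)\cong\Alt_5$, and $p\ne5$ because this is a $p'$-group. Moreover $S$ is then unique up to conjugacy, by the last statements of Proposition \ref{prop:e8} and Lemma \ref{lem:lift}.

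Conversely, $(*)$ fails for the normal subgroup $\Alt_6$ of the Borovik subgroup. Otherwise the Borovik subgroup would normalise a non-trivial proper connected subgroup, and so would not be Lie primitive. This proves (iii).

In (ii), Propositions \ref{prop:feas} and \ref{prop:stab} give a contradiction unless $p=7$ and the second alternative of Proposition \ref{prop:feas} holds.

\subsection{Proof of Theorem \ref{thm:main}: A Special Case}
Assume that alternative, and let $B=\langle A,x_3,x_4\rangle\cong\Alt_6$. By \eqref{eq:a6} we have $L^B=0$. As $7\nmid|B|$, the group $B$ is $G$-irreducible. By Lemma \ref{lem:lift} and Proposition \ref{prop:e8}, $C_G(B)$ is $\Alt_4$ or $\Alt_5$. By Lemma \ref{lem:a5}, we may take $C_G(\Alt_5)=X$. The simple group $X$ has finite centraliser, so it does not lie in the factor $G_2$ of $C_G(A)$. Hence $\pi$ is injective on $X$.

Let $\gamma=\pi(x_3)$, with fixed group $SO_3\ge\pi(X)$. Put $v=x_3x_5=(45)(67)$, $m=\pi(b)$ and $n=\pi(v)$. If $n=1$, then $v$ lies in $E_6$ and has traces $(-5,14)$ on $(M,L(E_6))$, since $\chi_2=-8$. This would give $\chi_6=8+14+15=37$, which is false. So $\pi$ is faithful on $\langle b,v\rangle\cong\Alt_4$. The elements $m$, $mn$ and $m^{-1}n$ of order $3$ permute the three common eigenlines of the four-group cyclically, so they have trace zero.

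As in Section \ref{sec:cent}, $m$ is symmetric, so $m=\mathrm{diag}(1,\omega,\omega^2)$ in some orthonormal basis. The involution $n$ commutes with $\gamma$, so $n=2\nu\nu^T-1$ for a unit vector $\nu=(\nu_0,\nu_1,\nu_2)^T$. The equations $\tr(m^{\pm1}n)=0$ give $\nu_0^2=\nu_1^2=\nu_2^2$. After changing the signs of the basis vectors, we have $\nu_0=\nu_1=\nu_2$. The cyclic permutation matrix $c$ then commutes with $\gamma$, $m$ and $n$ in $PGL_3.2$.

Now $\pi$ embeds $C_G(B)$ into $C_{SO_3}(m)\cong\Alt_4$, so this embedding is onto. Let $\hat c\in C_G(B)$ map to $c$. The element $x_5$ normalises $\Alt_5$ and hence $X$, and $\pi(x_5)=\gamma n$ fixes $c$. As $\pi$ is injective on $X$, the element $x_5$ fixes $\hat c$. Thus $C_G(S)$ is a non-trivial subgroup of $C_G(B)\cong\Alt_4$. This contradicts Lemma \ref{lem:red}, and completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:prim} and Theorem \ref{thm:fin}}
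Let $S_0<G$ be almost simple with socle $S$. If $(*)$ holds, then $S_0$ normalises a non-trivial proper connected subgroup, so it is not Lie primitive. Otherwise the $2$-group $S_0/S$ permutes the $15$ involutions of $C_G(S)\cong\Alt_5$. It fixes one of them, and $S_0$ lies in the centraliser of that involution. This proves Corollary \ref{cor:prim}.

Now let $G_1$ have socle $O^{p'}(G_\sigma)$, for a Frobenius morphism $\sigma$ of $G$. Suppose that $S_0$ is a maximal subgroup of $G_1$ with socle $S$ as in Theorem \ref{thm:fin}. Then $S\le O^{p'}(G_\sigma)$ and $S_0=N_{G_1}(S)$. By the proposition in \cite[\S4.5]{Li}, a non-generic subgroup satisfying $(*)$ is not the socle of a maximal subgroup of $G_1$. So $G=E_8$ and $C_G(S)\cong\Alt_5$. Every automorphism of $\Alt_5$ fixes a non-identity element, so $C_G(S)_\sigma$ is a non-trivial subgroup of $G_\sigma=E_8(q)$. It lies in $S_0$ and centralises the socle of $S_0$, which is a contradiction. \qed

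\end{document}
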